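\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CLP}{\mathrm{CLP}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Dichotomy for Weighted Correlation Clustering\\ under Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted correlation clustering admits constant-factor approximations under
several linear conditions on the weights, such as probability constraints and
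the triangle inequality. We classify all conditions of this kind. For every
system of homogeneous linear inequalities imposed on all tuples of vertices,
either the standard LP can be rounded within a constant factor, or no
constant-factor approximation exists under the Small-Set Expansion Hypothesis.
A sign test on the coefficients decides which case holds.

When the inequalities concern only the total weight of each pair, we prove
more: \emph{any} one nontrivial inequality gives a deterministic
polynomial-time approximation with ratio strictly below $2$, and an
approximation scheme for the fractional optimum of the cluster LP. This
strengthens the $(2+\eps)$-approximation of Fan, Lee, and Lee for the triangle
inequality. It also covers weights that are not within any finite distortion
of a pseudometric, including all signed graphs of bounded independence number.
\end{abstract}

\section{Introduction}

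In correlation clustering, each pair of items carries evidence for or against
belonging together, and we look for the partition that contradicts the least
evidence. An instance is a set $V$ of $n$ vertices with weights
$w^+_e,w^-_e\ge0$ on every pair $e\in\binom V2$. Setting $x^{\Ccal}_e=1$ when a
partition $\Ccal$ separates $e$, and $x^{\Ccal}_e=0$ otherwise, we minimize
\[
 \obj(\Ccal)=\sum_e w^+_ex^{\Ccal}_e+\sum_e w^-_e(1-x^{\Ccal}_e),
 \qquad \OPT:=\min_{\Ccal}\obj(\Ccal).
\]
We call $w_e:=w^+_e+w^-_e$ the \emph{total weight} of $e$. In a signed graph,
at most one of the two weights of each pair is nonzero.

The two extreme cases behave very differently. Complete unweighted signed
graphs admit a constant factor~\cite{BBC}, and the best known ratio is just
below $4/3$~\cite{AK}. With unrestricted weights the problem is equivalent to
Multicut. The best known ratio is then $O(\log n)$~\cite{CGW,DEFI}, and the
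Unique Games Conjecture excludes every constant~\cite{CKKRS}. (A proof of that
conjecture has recently been announced~\cite{UG}.)

Between these extremes, constant factors have been obtained one assumption at
a time. They are known for probability constraints~\cite{BBC,ACN}, complete
multipartite graphs~\cite{CMSY}, extended weight bounds~\cite{PM}, asymmetric
classification errors~\cite{JKMM}, and pseudometric weights~\cite{CG,FLL25}.
For the last class, Fan, Lee, and Lee~\cite{FLL26} reached $2+\eps$ by
constructing a near-optimal solution to the \emph{cluster LP}. Each of these
assumptions implies a linear inequality among the weights on every three
vertices. We determine which linear inequalities, on any number of vertices,
lead to a constant factor.

\subsection{Our results}

A \emph{linear constraint of arity $k$} has real coefficients $a_{ij},b_{ij}$
and requires
\begin{equation}\label{eq:constraint}
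 \sum_{1\le i<j\le k}\bigl(a_{ij}\,w^+_{v_iv_j}+b_{ij}\,w^-_{v_iv_j}\bigr)\ge0
 \qquad\text{for all distinct }v_1,\dots,v_k\in V.
\end{equation}
A \emph{linear class} consists of all instances satisfying a fixed family of
such constraints. The family may be infinite and may mix arities. We use
homogeneous constraints because scaling does not affect approximation ratios.
A normalization such as $w_e=1$ enters through its homogeneous consequence
$w_e\le w_f$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\Wcal$ be a linear class.
\begin{enumerate}[label=(\roman*)]
\item Suppose that one of its constraints has some $a_{ij}<0$, or has
$\sum_{i<j}b_{ij}<0$. Then the standard LP has bounded integrality gap on
$\Wcal$, and there is a deterministic polynomial-time constant-factor
approximation on $\Wcal$.
\item Otherwise the integrality gap on $\Wcal$ is $\Omega(\log n)$. Under the
Small-Set Expansion Hypothesis, it is NP-hard to approximate the problem on
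$\Wcal$ within any constant factor.
\end{enumerate}
\end{theorem}

Case (ii) holds exactly when $\Wcal$ contains, for every $n$, two particular
instances: a single positive pair with all other weights zero, and the uniform
negative complete graph. Excluding either one suffices for a constant factor.
Case (i) covers every assumption listed above. It also covers, for example,
pseudometric positive weights together with completely arbitrary negative
weights.

Call a constraint \emph{sign-blind} if $a_{ij}=b_{ij}$ for all $i<j$, so that
it restricts only the total weights. Such a constraint is \emph{nontrivial} if
it has a negative coefficient; otherwise every instance satisfies it. Here the
approximation ratio has a bound independent of the constraint.

\begin{theorem}[Any inequality gives a ratio below two]\label{thm:two}
For every nontrivial sign-blind constraint, there are $\delta>0$ and a
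deterministic polynomial-time $(2-\delta)$-approximation algorithm for the
instances satisfying it.
\end{theorem}

Thus, among classes defined by sign-blind constraints, every class except that
of all instances can be approximated within a factor below $2$. Up to
constants, the weakest nontrivial constraint of arity $k$ is
\begin{equation}\tag{D}\label{eq:D}
 w_e\le L\sum_{f\in\binom T2\setminus\{e\}}w_f
 \qquad\text{for all }T\in\tbinom Vk\text{ and }e\in\tbinom T2 .
\end{equation}
We call such weights \emph{$(k,L)$-dominated}. Pseudometrics are the case
$(k,L)=(3,1)$. Larger $k$ permits quite different instances. An unweighted
graph is $(k,1)$-dominated if every $k-1$ vertices span an edge, of either
sign. Theorem~\ref{thm:two} therefore applies to every class of graphs of
bounded independence number. We are not aware of an earlier constant factor
for these classes.

The main step toward Theorem~\ref{thm:two} is to solve the cluster LP. Write
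$\CLP\le\OPT$ for its fractional optimum.

\begin{theorem}[Solving the cluster LP]\label{thm:clp}
Given a $(k,L)$-dominated instance and $\eps>0$, a deterministic algorithm
finds a feasible cluster-LP solution of value at most $(1+\eps)\CLP$ in time
$n^{\poly(k,L,1/\eps)}$.
\end{theorem}

For pseudometrics, the construction in~\cite{FLL26} is randomized and is
compared with $\OPT$. Theorem~\ref{thm:clp} strengthens it in both respects.

\subsection{The cluster-LP approach and the obstacles beyond metrics}

\paragraph{Earlier constructions.}
The cluster LP of Cao, Cohen-Addad, Lee, Li, Newman, and Vogl~\cite{CCLLNV} has
one variable for each subset of $V$. Algorithms for it first confine the
uncertain part of a cluster to a region whose weight is comparable to the
cost. They then solve a dense problem on that region with small additive
error. The first step relies on good clusters being expanders. In the
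unweighted case, at least half of the pairs across every cut of such a cluster
are positive, which drives the localization of Garc\'ia-Soriano and
Schohn~\cite{GS}. For pseudometrics, Fan, Lee, and Lee~\cite{FLL26} prove that
the conductance exceeds $1/6$, and use a Ptolemy inequality to show that random
walks mix in constantly many steps.

\paragraph{Two obstacles.}
Take two disjoint positive cliques of unit weight, join them by one positive
edge, and give all other pairs weight zero. This instance is
$(4,1)$-dominated. Its only optimal cluster has arbitrarily small conductance,
and the Ptolemy inequality fails with every constant. So the first obstacle is
that short walks need not explore a cluster.

The second is that the two cliques may have very different sizes. A sample from
the cluster then misses the smaller one. An error that is negligible relative
to the weight of the cluster can still be much larger than its cost.

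\subsection{Technical overview}

\paragraph{Charging through random tuples.}
The standard LP pays a constant fraction of the weight of every pair whose
length is bounded away from $0$ and $1$. Suppose we extend a short pair to a
$k$-tuple in which all other pairs have such lengths. A constraint with a
negative coefficient $a_{ij}$ then bounds the positive weight of the short pair
by weights that the LP pays for. We choose these extensions at random, so that
each pair is charged $O(1)$ times. The short pairs that we do not extend form
components of small diameter, and these components are the clusters. The same
charging handles constraints with $\sum b_{ij}<0$.

\paragraph{Locating a cluster from a few of its vertices.}
For Theorem~\ref{thm:clp}, we must find a set violating a dual constraint,
given that an unknown set $S$ of cost $c$ violates one with a margin.
Condition~\eqref{eq:D} is used in two ways. First, $k-2$ vertices of $S$ define
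vertex masses $\nu$ with $w_{uv}\le\nu_u\nu_v$. Second, it bounds the size of
an independent set away from a heavy edge. As a result, fewer than $k$
neighborhoods determine $S$ up to mass $O(\sqrt c)$, whatever the conductance
of $S$. We refine this estimate until all undecided vertices lie in a known set
of mass $O_\eps(\sqrt c)$. Their total interaction is $O_\eps(c)$, so an
additive approximation finishes the search.

\paragraph{Going below two.}
Cluster-based rounding loses a factor close to $2$ only on very short positive
pairs. The bound for our rounding of the standard LP does not involve those
pairs at all. The better of the two roundings therefore has ratio below $2$.

\paragraph{Relation to other results.}
Solving the cluster LP by approximate dual separation, with localization
followed by dense optimization, is due to Garc\'ia-Soriano and
Schohn~\cite{GS}. They treat unit weights and weights in a fixed positive
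range. Fixing clear-cut vertices and approximating the rest additively follows
Karpinski and Schudy~\cite{KS}. Our last step is a form of exhaustive
sampling~\cite{AKK}. The masses $\nu$ are comparable to degree plus average
degree, the scaling used in~\cite{FKKV} to unify dense and metric maximization
problems. Combining cluster-based rounding with a second rounding comes
from~\cite{CLLN,CCLLNV}, and~\cite{FLL26} remarks that it gives a ratio below
$2$ for pseudometrics.

The hard instances in Theorem~\ref{thm:dichotomy}(ii) are familiar. Uniform
negative weights were related to sparsest cut in~\cite{VGW}, and their
logarithmic gap appears in~\cite{GVW}. Hardness is a direct application
of~\cite{RST}. The new part of the dichotomy is that these instances are the
only obstruction.

\paragraph{Organization.}
Section~\ref{sec:prelim} reduces linear constraints to three normal forms.
Section~\ref{sec:rounding} rounds the standard LP.
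Section~\ref{sec:separation} gives the separation algorithm, and
Section~\ref{sec:construction} deduces Theorems~\ref{thm:two}
and~\ref{thm:clp}. Section~\ref{sec:hard} completes the dichotomy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Input weights are rational, and running times suppress a polynomial factor in
the encoding length. Put $w^\pm_{uu}=0$ and $\sigma:=w^--w^+$, so that
$|\sigma_{uv}|\le w_{uv}$. For $A,B\subseteq V$, let
$w(A,B):=\sum_{a\in A,\,b\in B}w_{ab}$, and define $w^\pm(A,B)$ and
$\sigma(A,B)$ in the same way. A pair inside $A$ appears twice in $w(A,A)$. We
write $w(u,A)$ for $w(\{u\},A)$, and $q(A)$ for $\sum_{u\in A}q_u$ when $q$ is
a vector. Throughout, $k\ge3$ and $L\ge1$ are integers, and $\eps\in(0,1]$ is
rational.

\subsection{Normal forms for linear constraints}

Besides \eqref{eq:D}, we use the following two conditions, each required for
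all $T\in\binom Vk$:
\begin{align}
 w^+_e&\le L\Bigl(w^-_e+\sum_{f\in\binom T2\setminus\{e\}}w_f\Bigr)
   \qquad\text{for all }e\in\tbinom T2,\tag{P}\label{eq:P}\\
 w^-(T,T)&\le L\,w^+(T,T).\tag{N}\label{eq:N}
\end{align}
Note that \eqref{eq:D} implies \eqref{eq:P}.

\begin{lemma}[Normal forms]\label{lem:normal}
For suitable $k$ and $L$ depending only on the constraint:
a constraint with some $a_{ij}<0$ implies \eqref{eq:P};
a constraint with $\sum b_{ij}<0$ implies \eqref{eq:N}; and
a nontrivial sign-blind constraint implies \eqref{eq:D}.
\end{lemma}
\begin{proof}
Pad the constraint with zero coefficients if its arity is $2$. For the first
and third claims, order $T$ so that $e$ occupies a position with a negative
coefficient. Move that term to the other side, and bound all remaining
coefficients by their largest absolute value. For the second claim, sum
\eqref{eq:constraint} over all orderings of $T$. This gives
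$(\sum a_{ij})\,w^+(T,T)+(\sum b_{ij})\,w^-(T,T)\ge0$.
\end{proof}

\begin{lemma}[Averaged domination]\label{lem:average}
Assume \eqref{eq:D}, and put $\kappa_0:=2k^2L$. For all $u,v\in V$ and all
$Z\subseteq V$ with $|Z|\ge2k$,
\[
 w_{uv}\le\kappa_0\left(\frac{w(u,Z)+w(v,Z)}{|Z|}+\frac{w(Z,Z)}{|Z|^2}\right).
\]
\end{lemma}
\begin{proof}
Assume $u\ne v$. Form $T$ by adding to $\{u,v\}$ a uniformly random
$(k-2)$-subset of $Z\setminus\{u,v\}$. Since $|Z|-3\ge|Z|/2$, this subset
contains a given vertex with probability at most $2k/|Z|$, and a given pair
with probability at most $4k^2/|Z|^2$. Take expectations in \eqref{eq:D}.
\end{proof}

\subsection{The standard LP and the cluster LP}

The \emph{standard LP} minimizes
$\obj(x):=\sum_e\bigl(w^+_ex_e+w^-_e(1-x_e)\bigr)$ over pseudometrics $x$ on
$V$ with values in $[0,1]$. For $S\subseteq V$, let
\begin{equation}\label{eq:c}
 c(S):=w^+(S,V\setminus S)+w^-(S,S)=w^+(S,V)+\sigma(S,S).
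\end{equation}
Then $\obj(\Ccal)=\frac12\sum_{S\in\Ccal}c(S)$. The \emph{cluster LP} and its
dual are
\begin{align*}
 \CLP&=\min\Bigl\{\tfrac12\sum_Sc(S)z_S:\ z\ge0,\
   \sum_{S\ni u}z_S=1\text{ for all }u\in V\Bigr\}\\
 &=\max\Bigl\{\tfrac12q(V):\ q\in\mathbb R^V,\
   q(S)\le c(S)\text{ for all }S\subseteq V\Bigr\}.
\end{align*}
A feasible $z$ defines $x_{uv}:=1-\sum_{S\supseteq\{u,v\}}z_S$. This is half the
mass of the sets containing exactly one of $u$ and $v$. Hence $x$ is a
pseudometric, and the value of $z$ is $\obj(x)$.

\begin{lemma}[Cluster-based rounding~\cite{KT,CCLLNV}]\label{lem:kt}
From an explicit feasible $z$, one can compute in deterministic polynomial time
a clustering of cost at most
\[
 \sum_ew^+_e\frac{2x_e}{1+x_e}+\sum_ew^-_e\frac{1-x_e}{1+x_e}.
\]
\end{lemma}
\begin{proof}
Among the sets containing an unclustered vertex, draw $S$ with probability
proportional to $z_S$. Make its unclustered vertices a cluster, and repeat. A
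pair $e$ is decided by the first drawn set that meets it. The sets meeting $e$
have mass $1+x_e$, and those containing it have mass $1-x_e$. This gives the
bound in expectation. The same probabilities apply to the undecided pairs after
every step, so the method of conditional expectations applies.
\end{proof}

\section{Rounding the standard LP}\label{sec:rounding}

Fix a feasible solution $x$ of the standard LP and put $\eta:=1/(100k)$. A pair
$e$ is \emph{short} if $x_e<\eta$. The \emph{residual cost} omits the positive
cost of short pairs:
\[
 \res(x):=\sum_{e:\,x_e\ge\eta}w^+_ex_e+\sum_ew^-_e(1-x_e)\le\obj(x).
\]

\begin{theorem}[Constant-factor rounding]\label{thm:rounding}
Given $x$, a deterministic polynomial-time algorithm finds a clustering of cost
\begin{enumerate}[label=(\roman*)]
\item $O(k^7L)\res(x)$, if \eqref{eq:P} holds;
\item $O(k^5L)\obj(x)$, if \eqref{eq:N} holds.
\end{enumerate}
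\end{theorem}

Together with Lemma~\ref{lem:normal}, this proves
Theorem~\ref{thm:dichotomy}(i).

\subsection{Cells and random extensions}

Let $B(p,r):=\{v:x_{pv}<r\}$. Start with $W_1:=V$. While $W_j\ne\emptyset$,
choose a \emph{center} $p_j\in W_j$ maximizing $|B(p_j,\eta)\cap W_j|$, and set
\[
 H_j:=B(p_j,\eta)\cap W_j,\qquad C_j:=B(p_j,2\eta)\cap W_j,\qquad
 W_{j+1}:=W_j\setminus C_j .
\]
The \emph{cells} $C_j$ partition $V$. Put $h_j:=|H_j|$, so that
$h_1\ge h_2\ge\cdots$. The choice of centers and the triangle inequality for
$x$ give
\begin{align}
 |B(u,\eta)\cap W_j|&\le h_j&&(u\in W_j),\label{eq:population}\\
 x_{uv}&>\eta&&(u\in H_i,\ v\in W_j,\ i<j).\label{eq:apart}
\end{align}

The next lemma extends pairs to $k$-sets. The added vertices come either from
one well-spread set or from $k-2$ earlier cells.

\begin{lemma}[Extensions with bounded load]\label{lem:extension}
Let $\emptyset\ne A\subseteq W_j$. Let $F$ be a set of pairs inside $W_j$, each
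meeting $A$, such that no vertex lies in more than $|A|$ of them. Suppose that
either
\begin{enumerate}[label=(\alph*)]
\item $|A|\ge2k^2h_j$ and $Q=A$; or
\item $|A|<2k^2h_j$ and $Q$ is the union of $k-2$ distinct sets $H_i$ with
$i<j$.
\end{enumerate}
Then each $e\in F$ can be extended by vertices of $Q$ to a random $k$-set $T_e$
in which no pair other than $e$ is short, in such a way that
\[
 \sum_{e\in F\setminus\{f\}}\Prb[f\subseteq T_e]\le8k^4
 \qquad\text{for every pair }f.
\]
\end{lemma}
\begin{proof}
In case (a), draw $k-2$ vertices independently and uniformly from $A$.
Condition on each being at distance at least $\eta$ from the others and from
both endpoints of $e$. By \eqref{eq:population}, this event fails with
probability at most $\binom k2h_j/|A|\le1/4$. After conditioning, a given
vertex is added with probability at most $2k/|A|$, and two given vertices with
probability at most $2k^2/|A|^2$.

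In case (b), draw one uniform vertex from each of the sets $H_i$,
independently. By \eqref{eq:apart}, no new pair is short. The two probabilities
are now at most $1/h_j$ and $1/h_j^2$.

In both cases they are at most $2k^2/|A|$ and $4k^4/|A|^2$, respectively. Fix
$f$. At most $2|A|$ pairs of $F$ share exactly one vertex with $f$, and at most
$|F|\le|A|^2$ are disjoint from it. The sum is therefore at most
$4k^2+4k^4$.
\end{proof}

\subsection{Constraints that bound a positive weight}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}(i)]
Put $\rho:=6k\eta=0.06$. Call an index $j$ \emph{large} if
$|C_j|\ge2k^2h_j$. Call it \emph{crowded} if it is not large and $B(p_j,\rho)$
contains at least $k-2$ earlier centers. Call it \emph{quiet} otherwise. Let
$F_j$ consist of the short pairs inside $W_j$ that meet $C_j$. These sets
partition the short pairs, and both endpoints of a pair in $F_j$ lie in
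$B(p_j,3\eta)$.

The algorithm returns the connected components of the graph on $V$ with edge
set $\bigcup_{j\text{ quiet}}F_j$.

\paragraph{Negative cost.}
Fix a component with at least two vertices. Let $J$ be the set of quiet $j$ for
which $F_j$ has a pair in this component. Join two indices of $J$ if their
centers are at distance less than $6\eta$. The resulting graph on $J$ is
connected. If $|J|\ge k-1$, it has a connected subgraph on $k-1$ indices, whose
centers are pairwise closer than $\rho$. The largest of these indices would not
be quiet. Hence $|J|\le k-2$, and the component has diameter less than
$\rho<1/2$. The negative weight inside the clusters is thus at most
$2\res(x)$.

\paragraph{Choosing hosts.}
We assign $k-2$ earlier indices, called \emph{hosts}, to each crowded index.
No index may be a host too often.

For each crowded $j$, first fix $k-2$ indices $i<j$ with $p_i\in B(p_j,\rho)$,
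and call them its \emph{sponsors}. For each $i$, list the indices that it
sponsors in increasing order. If $j$ has at least $k-2$ predecessors on the
list of some sponsor, its hosts are its $k-2$ immediate predecessors on one
such list. Otherwise its hosts are its sponsors. In both cases the host centers
lie in $B(p_j,2\rho)$.

As a sponsor, an index hosts only the first $k-2$ entries of its own list. As a
predecessor, it hosts at most $k-2$ entries on each of at most $k-2$ lists. So
it is a host at most $(k-2)(k-1)$ times.

\paragraph{Positive cost.}
Pairs that are not short have total positive weight at most $\res(x)/\eta$.
Every other separated pair lies in $F_j$ for a large or crowded $j$. Apply
Lemma~\ref{lem:extension} with $A=C_j$ and $F=F_j$. Its degree hypothesis holds
by \eqref{eq:population}, since $h_j\le|C_j|$. Take $Q_j=C_j$ if $j$ is large,
and let $Q_j$ be the union of $H_i$ over the hosts $i$ of $j$ if $j$ is
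crowded.

A vertex belongs to at most $(k-2)(k-1)+1\le k^2$ of the sets $Q_j$. For
$e\in F_j$, every pair $f\ne e$ of $T_e$ meets $Q_j$. Summed over all $j$, the
load on any pair is therefore at most $2k^2\cdot8k^4=16k^6$. Moreover,
$T_e\subseteq B(p_j,2\rho+\eta)$, so every such $f$ has $\eta\le x_f\le1/2$.
Apply \eqref{eq:P} to each $T_e$ and take expectations:
\[
 \sum_{j\text{ not quiet}}\ \sum_{e\in F_j}w^+_e
 \le L\sum_{e\text{ short}}w^-_e+16k^6L\sum_{f:\,\eta\le x_f\le1/2}w_f
 \le\Bigl(2L+\frac{16k^6L}{\eta}\Bigr)\res(x).\qedhere
\]
\end{proof}

\subsection{Constraints that bound the negative weight}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}(ii)]
Choose a radius $r\in[1/8,1/4]$. For each of the first $k-2$ centers in turn
(or all centers, if there are fewer), make the unclustered vertices of
$B(p_j,r)$ a cluster. The remaining set $A$ is one further cluster.

For uniform $r$, a pair $e$ is separated with probability at most $8kx_e$. Only
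$O(kn)$ different clusterings arise as $r$ varies. We can thus find one whose
positive cost is at most $8k\obj(x)$.

Pairs with $x_e\le1/2$ have total negative weight at most $2\obj(x)$. They
include all pairs inside a ball of radius $r$. It remains to bound the negative
weight of $F:=\{e\subseteq A:x_e>1/2\}$. If $A\ne\emptyset$, then
$A\subseteq W_{k-1}$, because $2\eta<r$. Apply Lemma~\ref{lem:extension} with
$j=k-1$, using $H_1,\dots,H_{k-2}$ in case (b). No pair of $T_e$ is short, so
\eqref{eq:N} gives
\[
 \sum_{e\in F}w^-_e
 \le L\sum_{e\in F}\E\sum_{f\in\binom{T_e}2}w^+_f
 \le L(1+8k^4)\sum_{f:\,x_f\ge\eta}w^+_f
 \le\frac{L(1+8k^4)}{\eta}\obj(x).\qedhere
\]
\end{proof}

\section{Approximate separation for dominated weights}\label{sec:separation}

\begin{theorem}[Approximate separation]\label{thm:separation}
Given a $(k,L)$-dominated instance and $q\in\mathbb Q^V$, a deterministic
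algorithm running in time $n^{\poly(k,L,1/\eps)}$ has the following guarantee.
If some set $S$ satisfies $q(S)>(1+\eps)c(S)$, it returns a set $S'$ with
$q(S')>c(S')$.
\end{theorem}

The entries of $q$ may have either sign. Put $\Phi(A):=c(A)-q(A)$. Fix a set $S$
as in the theorem, and write $s:=|S|$ and $c:=c(S)$. Then
\begin{equation}\label{eq:margin}
 \Phi(S)<-\eps c .
\end{equation}
The algorithm guesses two scales and $\poly(k,L,1/\eps)$ vertices by trying all
possibilities. It evaluates $\Phi$ on every set that it produces, so wrong
guesses do no harm. We describe the correct guesses in terms of $S$.

\paragraph{Immediate cases.}
First test all sets of fewer than $2k$ vertices, and all connected components
of the graph $\{e:w^+_e>0\}$. Assume that none has $\Phi<0$. Then $s\ge2k$.
Also $c>0$: otherwise $S$ is a union of components of cost zero, one of which
has a positive $q$-value. Finally, $q_u\le c(\{u\})=w^+(u,V)$ for all $u$. Hence
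$w^+(S,V)\ge q(S)>w^+(S,V\setminus S)$, which shows that $w(S,S)>0$.

\paragraph{Scales.}
Multiply $w^+$, $w^-$, and $q$ by a guessed power of two, and then guess a power
of two $\Delta$, so that
\begin{equation}\label{eq:scales}
 s^2/2<w(S,S)\le s^2,\qquad c\le\Delta^2<4c .
\end{equation}
The number of choices is polynomial in the encoding length. For the analysis,
define
\[
 d(u):=w(u,S),\qquad
 \gamma_u:=\begin{cases}
  w^+(u,V\setminus S)+w^-(u,S),&u\in S,\\
  w^+(u,S),&u\notin S.
 \end{cases}
\]
Then $\gamma(S)=c\le\Delta^2$ and $\gamma(V\setminus S)\le\Delta^2$. Below,
$\kappa_1,\kappa_2,\kappa_3\ge1$ are explicit constants bounded by
$\poly(k,L)$, and $\kappa_4,\kappa_5\ge1$ are bounded by $\poly(k,L,1/\eps)$.

\subsection{Vertex masses}

\begin{lemma}[Masses]\label{lem:masses}
From $k-2$ guessed vertices, one can compute numbers $\nu_u\ge2$, $u\in V$, such
that
\begin{enumerate}[label=(\roman*)]
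\item $w_{uv}\le\nu_u+\nu_v\le\nu_u\nu_v$ for all $u,v\in V$;
\item $\nu_u\le\kappa_1(1+d(u)/s)$ for all $u\in V$, and hence
$\nu(S)\le2\kappa_1s$;
\item $\nu(Z)^2\le\kappa_2\,w(Z,S)$ for all $Z\subseteq S$ with $|Z|\ge2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:scales}, at least half of the vertices $a\in S$ have $d(a)\le2s$.
Guess a set $A$ of $k-2$ of them. Lemma~\ref{lem:average} with $Z=S$ gives
\begin{equation}\label{eq:anchor}
 w_{ua}\le\kappa_0\bigl(3+d(u)/s\bigr)\qquad(u\in V,\ a\in A).
\end{equation}
In particular, the pairs inside $A$ have total weight at most
$5\kappa_0\binom k2\le3k^2\kappa_0$. Define
\[
 \nu_u:=3k^2L\kappa_0\bigl(1+w(u,A)\bigr).
\]
For distinct $u,v\notin A$, claim (i) follows from \eqref{eq:D} on
$A\cup\{u,v\}$. If $u\in A$, it follows from $w_{uv}\le w(v,A)$. Claim (ii)
follows from \eqref{eq:anchor}, with $\kappa_1:=12k^3L\kappa_0^2$.

For (iii), sum the inequality of Lemma~\ref{lem:average} over $u,v\in S$:
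\[
 \frac{s^2}2<w(S,S)
 \le\kappa_0\left(\frac{2s\,w(Z,S)}{|Z|}+\frac{s^2w(Z,Z)}{|Z|^2}\right)
 \le\frac{3\kappa_0s^2\,w(Z,S)}{|Z|^2}.
\]
Thus $|Z|^2\le6\kappa_0w(Z,S)$. Also $(w(Z,S)/s)^2\le w(Z,S)$, since
$w(Z,S)\le s^2$. By (ii), $\nu(Z)\le\kappa_1(|Z|+w(Z,S)/s)$. This proves (iii)
with $\kappa_2:=2\kappa_1^2(6\kappa_0+1)$.
\end{proof}

We will repeatedly use the consequence $w(A,B)\le\nu(A)\nu(B)$ of (i), and the
following consequence of~(ii):
\begin{equation}\label{eq:heavy}
 \nu_u\ge2\kappa_1\quad\Longrightarrow\quad d(u)\ge\frac{s\nu_u}{2\kappa_1}.
\end{equation}

\subsection{A reference set}

The next lemma takes the place of expansion. Its error depends only on the cost
of $S$.

\begin{lemma}[Reference set]\label{lem:reference}
From fewer than $k$ further guessed vertices, one can compute a set $R$ with
$\nu(R\sd S)\le\kappa_3\Delta$.
\end{lemma}
\begin{proof}
Put
\[
 M:=32\kappa_1^2,\qquad M':=16k^3L\kappa_1+1,\qquad
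 \zeta:=\frac1{16\kappa_1MM'},\qquad\kappa_3:=\frac{2\kappa_1}\zeta .
\]
If $\Delta\ge\zeta s$, then $R=\emptyset$ works by
Lemma~\ref{lem:masses}(ii). Assume that $\Delta<\zeta s$.

\paragraph{A heavy pair of good vertices.}
Let $G:=\{v\in S:\gamma_v\le\Delta\nu_v\}$. Since $\gamma(S)\le\Delta^2$, we have
$\nu(S\setminus G)\le\Delta$. Consequently,
\[
 w(G,G)\ge w(S,S)-2\Delta\nu(S)\ge s^2/2-4\kappa_1\zeta s^2\ge s^2/4 .
\]
Let $ab$ be a pair in $G$ of maximum total weight $\omega$. Then
$\omega\ge1/4$. We claim that
\begin{equation}\label{eq:goodmass}
 \nu_v\le8\kappa_1\omega\qquad(v\in G).
\end{equation}
This is clear if $\nu_v<2\kappa_1$. Otherwise \eqref{eq:heavy} gives
$s\omega\ge w(v,G)\ge d(v)-\Delta\nu_v\ge s\nu_v/(4\kappa_1)$.

\paragraph{Few neighborhoods cover the good vertices.}
Put $\tau:=\omega/(k^2L)$, and call $u,v$ \emph{linked} if $w_{uv}\ge\tau$. Among
the vertices of $G\setminus\{a,b\}$ linked to neither $a$ nor $b$, take a
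maximal set $J_0$ of pairwise unlinked vertices. If $J_0$ had $k-2$ vertices,
applying \eqref{eq:D} to these and $a,b$ would give
$\omega\le L\binom k2\tau<\omega$. So $J:=J_0\cup\{a,b\}$ has fewer than $k$
vertices. By maximality, every vertex of $G\setminus J$ is linked to a vertex
of $J$. Guess $a$, $b$, and $J_0$, and compute
\[
 R_0:=J\cup\{u:w^+_{uv}\ge\tau/2\text{ for some }v\in J\}.
\]
If $u\in R_0\setminus S$, then $w^+_{uv}\ge\tau/2$ for some $v\in J$. If
$u\in G\setminus R_0$, then $w^-_{uv}\ge\tau/2$ for some $v\in J$. Either way,
$u$ contributes at least $\tau/2$ to $\gamma(J)$. By \eqref{eq:goodmass},
$\gamma(J)\le8k\kappa_1\omega\Delta$. Therefore
\begin{equation}\label{eq:count}
 |R_0\sd S|\le\frac{2\gamma(J)}\tau+|S\setminus G|\le M'\Delta .
\end{equation}

\paragraph{From cardinality to mass.}
Call $u$ \emph{light} if $\nu_u\le M$, and \emph{heavy} otherwise. Let $Q$ be the
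set of light vertices of $R_0$, and define
\[
 R:=Q\cup\{u\text{ heavy}:\sigma(u,Q)\le0\}.
\]
By \eqref{eq:count}, the light vertices of $R\sd S$ have mass at most
$MM'\Delta$. The set $Q\sd S$ consists of these vertices and the set $S_h$ of
heavy vertices of $S$. We have $\nu(S_h)\le2\kappa_1s$ and
$|S_h|\le2\kappa_1s/M$. For heavy $u$, the two bounds in
Lemma~\ref{lem:masses}(i) give
\[
 w(u,Q\sd S)\le MM'\Delta\nu_u+|S_h|\nu_u+\nu(S_h)
 \le\Bigl(MM'\zeta+\frac{4\kappa_1}M\Bigr)s\nu_u\le\frac{s\nu_u}{4\kappa_1}.
\]
This bounds $|\sigma(u,S)-\sigma(u,Q)|$.

Suppose that a heavy $u$ lies in $R\sd S$. If $u\in R\setminus S$, then
$\sigma(u,Q)\le0$ and $\gamma_u=(d(u)-\sigma(u,S))/2$. If $u\in S\setminus R$,
then $\sigma(u,Q)>0$ and $\gamma_u\ge(d(u)+\sigma(u,S))/2$. In both cases
\eqref{eq:heavy} yields $\gamma_u\ge s\nu_u/(8\kappa_1)$. As
$\gamma(V)\le2\Delta^2$, these vertices have mass at most
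$16\kappa_1\Delta^2/s\le\Delta$. Hence
$\nu(R\sd S)\le(MM'+1)\Delta\le\kappa_3\Delta$.
\end{proof}

\subsection{Confining the undecided vertices}

The set $R\sd S$ has small mass, but we do not yet know where it lies. We now
compute a set $I$ of vertices to include and a small set $U$ of undecided
vertices. All other vertices will be excluded.

For $A\subseteq V$, the marginal cost of $u$ is
$m_A(u):=w^+(u,V)+2\sigma(u,A)$. We have
\begin{equation}\label{eq:marginal}
 m_S(u)=w^+(u,V\setminus S)-w^+(u,S)+2w^-(u,S),\qquad
 |m_R(u)-m_S(u)|\le2\kappa_3\Delta\nu_u .
\end{equation}
Put $K:=16(4\kappa_3+3)/\eps$, and compute
\begin{align*}
 I_0&:=\{u\in V:m_R(u)\le-(K+2\kappa_3)\Delta\nu_u\},\\
 I&:=\{u\in I_0:m_R(u)-q_u\le(2\kappa_3+2)\Delta\nu_u\}.
\end{align*}
The vertices of $I_0$ are strongly attracted to $S$. We decide to include $I$
and to exclude $I_0\setminus I$. The part of $S$ still to be found is
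$Y:=S\setminus I_0$.

\begin{lemma}[Fixing the attracted vertices]\label{lem:inner}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item $w^+(I,V\setminus S)\le2\Delta^2$;
\item $\Phi(I\cup Y)<-3\eps c/4$;
\item either $|Y|<2k$ or $\nu(Y)\le\kappa_4\Delta$, where
$\kappa_4:=\kappa_2(3+2K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $I\cup Y$ is obtained from $S$ by adding $S_+:=I\setminus S$ and removing
$S_-:=(S\cap I_0)\setminus I$. Each $u\in S_+$ has $m_S(u)\le-K\Delta\nu_u$.
Summing \eqref{eq:marginal} over $S_+$ gives
\[
 K\Delta\,\nu(S_+)+w^+(S_+,V\setminus S)\le w^+(S_+,S)\le\Delta^2 .
\]
Together with $w^+(S,V\setminus S)\le\Delta^2$, this proves (i). It also shows
that $\nu(S_+)\le\Delta/K\le\Delta/2$.

For (ii), expand the quadratic form in \eqref{eq:c}:
\begin{align*}
 \Phi(I\cup Y)-\Phi(S)
 ={}&\sum_{u\in S_+}\bigl(m_S(u)-q_u\bigr)-\sum_{u\in S_-}\bigl(m_S(u)-q_u\bigr)\\
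 &+\sigma(S_+,S_+)+\sigma(S_-,S_-)-2\sigma(S_+,S_-).
\end{align*}
By \eqref{eq:marginal} and the definition of $I$, the first sum is at most
$(4\kappa_3+2)\Delta\nu(S_+)$, and the second is at least $2\Delta\nu(S_-)$. The
quadratic terms satisfy
\begin{gather*}
 \sigma(S_+,S_+)\le\nu(S_+)^2\le\Delta\nu(S_+),\qquad
 -2\sigma(S_+,S_-)\le2\nu(S_+)\nu(S_-)\le\Delta\nu(S_-),\\
 \sigma(S_-,S_-)\le w^-(S_-,S_-)\le\min\{\Delta^2,\nu(S_-)^2\}\le\Delta\nu(S_-).
\end{gather*}
The multiples of $\nu(S_-)$ cancel. The change is therefore at most
$(4\kappa_3+3)\Delta^2/K=\eps\Delta^2/16<\eps c/4$, and (ii) follows from
\eqref{eq:margin}.

For (iii), let $u\in Y$. Since $u\notin I_0$, we have
$m_S(u)>-(K+4\kappa_3)\Delta\nu_u\ge-2K\Delta\nu_u$. Since $u\in S$,
\eqref{eq:marginal} gives $m_S(u)\le3\gamma_u-d(u)$. Summing over $Y$,
\[
 w(Y,S)\le3\Delta^2+2K\Delta\nu(Y).
\]
If $|Y|\ge2k$ and $\nu(Y)\ge\Delta$, Lemma~\ref{lem:masses}(iii) now yields
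$\nu(Y)^2\le\kappa_2(3+2K)\Delta\nu(Y)$.
\end{proof}

If $|Y|<2k$, the algorithm guesses $Y$ and returns $I\cup Y$. From now on,
assume that $\nu(Y)\le\kappa_4\Delta$. Put
\[
 \beta:=\frac{\eps}{32\kappa_4(3+\kappa_4)},\qquad
 \kappa_5:=\kappa_4+\frac2\beta+\frac{\kappa_4}{\beta^3}.
\]

\begin{lemma}[A small undecided set]\label{lem:outer}
From at most $\kappa_4/\beta$ further guessed vertices, one can compute
$U\subseteq V\setminus I_0$ such that
\[
 \nu(U)\le\kappa_5\Delta\qquad\text{and}\qquad
 \Phi\bigl(I\cup(Y\cap U)\bigr)<-\eps c/2 .
\]
\end{lemma}
\begin{proof}
Start with $U:=\{u\notin I_0:w^+(u,I)\ge\beta\Delta\nu_u\}$. By
Lemma~\ref{lem:inner}(i), its part outside $S$ has mass at most
$2\Delta/\beta$. Define
\[
 N(v):=\{u\notin I_0:w^+_{uv}\ge\beta\nu_u\nu_v\},\qquad
 Y_0:=\{v\in Y:\gamma_v\le\Delta\nu_v/\beta\}.
\]
Then $\nu(Y\setminus Y_0)\le\beta\Delta$, and each $v\in Y_0$ satisfies
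$\nu(N(v)\setminus S)\le\gamma_v/(\beta\nu_v)\le\Delta/\beta^2$.

While some $v\in Y_0$ has $\nu\bigl(N(v)\cap(Y\setminus U)\bigr)\ge\beta\Delta$,
guess $v$ and add $N(v)$ to $U$. This happens at most $\kappa_4/\beta$ times.
Since $U\cap S\subseteq Y$, the final set has $\nu(U)\le\kappa_5\Delta$.

Let $Z:=Y\setminus U$ be the part that was missed. By the initial choice of $U$,
we have $w^+(Z,I)\le\beta\Delta\nu(Z)$. Also
$w^+(Z,Y\setminus Y_0)\le\beta\Delta\nu(Z)$. For $v\in Y_0$, the stopping rule
gives
\[
 w^+(v,Z)\le\nu_v\bigl(\nu(N(v)\cap Z)+\beta\nu(Z)\bigr)
 \le\beta(1+\kappa_4)\Delta\nu_v .
\]
Adding these bounds, with $S_1:=I\cup Y$, we obtain
\[
 w^+(Z,S_1)\le\beta\kappa_4(3+\kappa_4)\Delta^2=\eps\Delta^2/32<\eps c/8 .
\]
Now split $Z$ into singletons. By \eqref{eq:c},
\[
 \Phi(S_1\setminus Z)+\sum_{u\in Z}\Phi(\{u\})
 =\Phi(S_1)+\sigma(S_1\setminus Z,S_1\setminus Z)-\sigma(S_1,S_1)
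 \le\Phi(S_1)+2w^+(Z,S_1).
\]
Every singleton has $\Phi\ge0$, so Lemma~\ref{lem:inner}(ii) completes the
proof.
\end{proof}

\subsection{Optimizing over the undecided vertices}

\begin{lemma}[Additive approximation]\label{lem:dense}
For every integer $t\ge1$, one can compute in time $n^{O(t)}$ a set
$D\subseteq U$ with
\[
 \Phi(I\cup D)\le\min_{D^\star\subseteq U}\Phi(I\cup D^\star)
 +\frac{2\nu(U)^2}{\sqrt t}.
\]
\end{lemma}
\begin{proof}
View $\sigma$ as a matrix indexed by $U$. For $y\in[0,1]^U$, put
\[
 \ell(y):=\Phi(I)+\sum_{u\in U}\bigl(m_I(u)-q_u\bigr)y_u,\qquad
 f(y):=\ell(y)+y^\top\sigma y .
\]
At the indicator vector of $D$, the function $f$ equals $\Phi(I\cup D)$. Let
$y^\star$ be an optimal indicator vector. Draw $v_1,\dots,v_t\in U$
independently, with probabilities proportional to $\nu$, and set
\[
 g_u:=\frac{\nu(U)}t\sum_{i=1}^t\frac{y^\star_{v_i}\sigma_{uv_i}}{\nu_{v_i}}
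 \qquad(u\in U).
\]
Then $g_u$ is an average of $t$ independent variables with mean
$(\sigma y^\star)_u$ and absolute value at most $\nu_u\nu(U)$. Hence
$\E|g_u-(\sigma y^\star)_u|\le\nu_u\nu(U)/\sqrt t$, and some outcome satisfies
$\|g-\sigma y^\star\|_1\le\nu(U)^2/\sqrt t$. This vector $g$ is determined by a
multiset of at most $t$ vertices, so we can try all candidates.

For each candidate, use linear programming to minimize
\[
 f_g(y):=\ell(y)+g^\top y+\|\sigma y-g\|_1\qquad\text{over }y\in[0,1]^U .
\]
We always have $f\le f_g$ on the cube. For the good candidate,
$f_g(y^\star)\le f(y^\star)+2\nu(U)^2/\sqrt t$. Since $\sigma$ has zero
diagonal, $f$ is affine in each coordinate. We can therefore round the
minimizer one coordinate at a time without increasing $f$. Return the best set
obtained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Take $t:=\lceil(16\kappa_5^2/\eps)^2\rceil$. With correct guesses, the error in
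Lemma~\ref{lem:dense} is at most $\eps\Delta^2/8<\eps c/2$. By
Lemma~\ref{lem:outer}, the set $I\cup D$ then has $\Phi(I\cup D)<0$. In total we
guessed two scales and $O(k+\kappa_4/\beta+t)=\poly(k,L,1/\eps)$ vertices. All
computations use rational numbers of polynomial length.
\end{proof}

\section{Constructing and rounding the cluster-LP solution}
\label{sec:construction}

We pass from approximate separation to a primal solution by the usual ellipsoid
argument, as in~\cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:clp}]
If every component of the graph $\{e:w^+_e>0\}$ has cost zero, these components
form an optimal solution. Otherwise some component contains a pair with
$w^-_e>0$. Every set meeting that component has $c(S)\ge w_{\min}$, where
$w_{\min}$ is the smallest nonzero input weight. Hence
$w_{\min}\le2\,\CLP\le w(V,V)$. By trying polynomially many powers of $1+\eps$,
we may assume that we know $\Lambda$ with
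\[
 2(1+\eps)\CLP<\Lambda\le2(1+\eps)^2\CLP .
\]
Consider the infeasible system consisting of $q(V)\ge\Lambda$ and
$q(S)\le c(S)$ for all $S$. If $q(V)\ge\Lambda$, then $q/(1+\eps)$ is not dual
feasible, so Theorem~\ref{thm:separation} returns an inequality violated by
$q$. We thus have an exact separation oracle for this system. The ellipsoid
method~\cite{GLS} produces polynomially many of its inequalities that are
already infeasible.

Restrict the cluster LP to the sets appearing in these inequalities and the
singletons. The restricted LP is feasible, and by duality its value is less
than $\Lambda/2\le(1+\eps)^2\CLP$. We solve it exactly. Among the tried values
of $\Lambda$, we discard those for which the oracle fails and keep the best
solution. Replacing $\eps$ by $\eps/3$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:normal}, the weights are $(k,L)$-dominated for fixed $k$ and
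$L$. Compute $z$ by Theorem~\ref{thm:clp}, and let $x$ be its pseudometric. For
every pair,
\[
 2x_e-\frac{2x_e}{1+x_e}\ge x_e^2,\qquad
 2(1-x_e)-\frac{1-x_e}{1+x_e}\ge1-x_e .
\]
So Lemma~\ref{lem:kt} gives a clustering of cost at most
$2\obj(x)-\eta\res(x)$. Since \eqref{eq:D} implies \eqref{eq:P},
Theorem~\ref{thm:rounding}(i) gives another of cost at most $\Gamma\res(x)$,
where $1\le\Gamma=O(k^7L)$. Put $\varphi:=\eta/\Gamma\le1$. The cheaper
clustering $\Ccal$ satisfies
\[
 (1+\varphi)\obj(\Ccal)\le2\obj(x)\le2(1+\eps)\CLP .
\]
With $\eps:=\varphi/4$, we obtain $\obj(\Ccal)\le(2-3\varphi/4)\CLP$. This proves
the theorem with $\delta=\Omega(1/(k^8L))$.
\end{proof}

\section{The hard classes}\label{sec:hard}

We use the following consequence of a theorem of Raghavendra, Steurer, and
Tulsiani~\cite{RST}; see also~\cite{WAPL} for this formulation.

\begin{theorem}[\cite{RST}]\label{thm:rst}
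Assume the Small-Set Expansion Hypothesis~\cite{RS}. There are absolute
constants $c_0,\xi_0>0$ such that, for every integer $r\ge2$ and every
$0<\xi\le\xi_0$, it is NP-hard to distinguish the following cases for a regular
multigraph $(V,E)$ on $n$ vertices.
\begin{itemize}
\item Yes: some partition of $V$ into $r$ equal parts cuts at most $2\xi|E|$
edges.
\item No: at least $c_0\sqrt\xi\,|E|$ edges leave every set $S$ with
$n/10\le|S|\le9n/10$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
Every constraint of $\Wcal$ has all $a_{ij}\ge0$ and $\sum b_{ij}\ge0$. Hence
$\Wcal$ contains every instance in which $w^-$ is constant, whatever the
positive weights are.

\paragraph{Integrality gap.}
Let $w^+$ be the adjacency matrix of a $3$-regular expander, and let
$w^-_e=1/n$ for all $e$. A cluster with more than $n/2$ vertices has negative
cost $\Omega(n)$. If there is no such cluster, then $\Omega(n)$ expander edges
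are cut. So $\OPT=\Omega(n)$. Put $r:=\lfloor\frac12\log_3n\rfloor$ and
$x_{uv}:=\min\{1,\operatorname{dist}(u,v)/r\}$. At most $\sqrt n$ vertices are at
distance less than $r$ from a given vertex. Thus
$\obj(x)\le3n/(2r)+\sqrt n=O(n/\log n)$.

\paragraph{Hardness.}
Take a large integer $r$, and apply Theorem~\ref{thm:rst} with $\xi=1/r^2$. Give
each edge positive weight $1/|E|$, and give every pair negative weight
$1/(rn^2)$. In the Yes case, the promised partition costs at most
$2/r^2+1/(2r^2)\le3/r^2$.

Consider any clustering in the No case, where we may assume $n\ge20$. A cluster
with at least $n/10$ vertices has negative cost at least $1/(400r)$. If there is
no such cluster, some union of clusters has between $n/10$ and $n/5$ vertices,
and the positive cost is at least $c_0/r$. The two cases differ by a factor
$\Omega(r)$, and $r$ is an arbitrarily large constant.
\end{proof}

This reduction also shows that the constant in Theorem~\ref{thm:dichotomy}(i)
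must depend on the class. Adding $1/(r^2n^2)$ to every positive weight changes
each cost by at most $1/r^2$, so the gap remains $\Omega(r)$. The new instance
satisfies $w^-_e\le r\,w^+_e$, a constraint covered by case (i). Under the same
hypothesis, sign-blindness therefore cannot be dropped from
Theorem~\ref{thm:two}.

\section*{Discussion}

For a ratio below $2$, all that is needed from the triangle inequality is that
it forbids one heavy pair among light ones. Even linearity is inessential here.
Suppose that the total weights on every $k$ vertices obey a closed,
scale-invariant condition that fails whenever exactly one pair has nonzero
weight. Then \eqref{eq:D} holds for some $L$, since otherwise rescaled
counterexamples would converge to such a pattern. Theorems~\ref{thm:two}
and~\ref{thm:clp} apply to all these conditions.

The results do not determine the best ratio for an individual class. Our
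$\delta$ is small, the exponent in Theorem~\ref{thm:clp} is large, and we do not
improve the ratio for complete unweighted graphs. It remains open whether
Theorem~\ref{thm:dichotomy}(ii) holds assuming only $\mathrm P\ne\mathrm{NP}$. A
classification of nonconvex classes would need further ideas: planar graphs
contain isolated edges, yet they admit a constant factor~\cite{DEFI}.

\end{document}
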